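\documentclass[runningheads,11pt]{llncs}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathsf K}
\newcommand{\PP}{\mathsf P}
\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{OPTIMAL PARALLEL SOLUTION OF UNSTRUCTURED SPACE-TIME DISCRETIZATIONS OF PARABOLIC EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal Parallel Solution of Space-Time Equations}
\institute{}
\maketitle

\begin{abstract}
Space-time isogeometric and finite element schemes turn a parabolic problem into one large nonsymmetric system. We prove that, in two or more space dimensions, this system can be solved with optimal work and without marching in time, even if the mesh is completely unstructured and the spatial domain moves. For quasi-uniform meshes with $N$ elements, we construct a V-cycle iteration with a mesh-independent contraction number. One step takes $O(N)$ operations and parallel time $O(\log N)$, after a set-up with $O(N)$ operations and parallel time $O(\log^2N)$. For arbitrary shape-regular, locally refined meshes, the same bounds hold up to powers of $\log(1/h_{\min})$. The results cover the time-upwind isogeometric schemes of Langer, Moore and Neum\"uller, and Steinbach's Galerkin scheme with bounded measurable coefficients or strongly monotone nonlinearities.
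\end{abstract}

\section{Introduction}

We study the algebraic equations that arise when the parabolic initial-boundary value problem
\begin{equation}\label{pde}
\partial_tu-\operatorname{div}_x\mathbf a(x,t,\nabla_xu)=f\quad\text{in }Q,\qquad u=0\quad\text{on }\partial Q\setminus\Sigma_T,
\end{equation}
is discretized in space and time simultaneously. Here $Q\subset(0,1)^{d+1}$ is a Lipschitz domain, $d\ge2$, and $\Sigma_T=\partial Q\cap\{t=1\}$. The cross sections $\Omega(t)$ of $Q$ may move, merge and split. The flux $\mathbf a$ is measurable in $(x,t)$, and uniformly Lipschitz continuous and strongly monotone in its last argument. The heat equation is the case $\mathbf a=\nabla_xu$.

Langer, Moore and Neum\"uller \cite{LMN} discretized the heat equation on fixed and moving domains by Isogeometric Analysis (IgA) with time-upwind test functions. Steinbach \cite{St} analyzed the plain Galerkin method on unstructured simplicial meshes of $Q$, and locally stabilized variants followed \cite{LNS,LS}. These schemes treat $t$ as one more coordinate, which makes moving geometries and local refinement easy. They pay off only if the single large system can be solved quickly and in parallel. The authors of \cite{LMN} expected multigrid methods to achieve this. In their experiment, GMRES with an algebraic multigrid preconditioner needed 19 iterations for $3.6\cdot10^4$ unknowns and 63 iterations for $1.1\cdot10^9$ unknowns. Later studies of algebraic multigrid and BDDC methods for such systems are also experimental \cite{SY,LY}.

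The existing theory of time-parallel solvers, surveyed in \cite{GWZ}, relies on structure in time. Parabolic and space-time multigrid methods \cite{Ha,HV,GN}, the solver of Neum\"uller and Smears \cite{NS}, and the IgA preconditioners of \cite{HLNS,LMST} use time steps, time slabs or tensor products. Horton, Vandewalle and Worley \cite{HVW} asked whether good serial algorithms for parabolic problems are as parallel as those for elliptic problems. Van Veneti\"e and Westerdiep \cite{VW} answered this affirmatively, with $O(N)$ work and parallel time $O(\log N)$ per iteration, for a minimal residual discretization with tensor-product spaces on a cylinder. Diening, Stevenson and Storn \cite{DSS} precondition a minimal residual method on locally refined meshes of parabolically scaled prisms. For the schemes of \cite{LMN,St,LNS} on general meshes, we know of no published solver with a proved complexity close to linear. Classical nested dissection \cite{Ge} costs $O(N^2)$ operations for $d=2$ and $O(N^{9/4})$ for $d=3$.

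In this paper, we attain the complexity of \cite{VW} for these schemes, without any structure in time. Theorem~\ref{thm:uniform} treats quasi-uniform meshes, which is the setting of \cite{LMN}. Theorem~\ref{thm:graded} treats all shape-regular meshes, at the price of logarithmic factors. Theorem~\ref{thm:scheme} applies both to the discrete versions of \eqref{pde}. No regularity of the solution and no inf-sup condition in a parabolic norm is used.

There are two obstacles. First, the symmetric part of the matrix controls, uniformly in $h$, only $\nabla_xu$. A function that oscillates rapidly in time may have small energy, and whether it does depends on how the element faces lie relative to the planes $t=\mathrm{const}$. This difficulty is familiar from anisotropic diffusion on non-aligned grids \cite{YXZ,KSP}. Second, the skew-symmetric part dominates on coarse scales. We therefore keep all time frequencies, and coarsen an auxiliary Cartesian grid in space only. The coarse matrices are sparsified Schur complements whose stencils fill space-time cubes. Once the spatial mesh size has grown by a factor $r$, there are $Nr^{-d}$ unknowns and roughly $r$ entries per row. This is affordable because $d\ge2$. The main work is to show that the sparsification error is small relative to the energy, and that sparsification preserves the decay of inverses.

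Several ingredients are borrowed. Coarsening in space only goes back to \cite{Ha}, and auxiliary grids are used as in \cite{Xu}. Exponential weights are the device of Combes and Thomas \cite{CT}. The smoother is the Schwarz method with harmonic extension of Cai and Sarkis \cite{CS}. Truncating exponentially decaying operators scale by scale is the idea of \cite{MP,SSO} for symmetric elliptic problems. Measuring nonsymmetric perturbations against the symmetric part is central to the directed Laplacian solvers of \cite{Co}. The outer iteration is a variant of Zarantonello's \cite{Za}.

Section~\ref{sec:disc} describes the discretizations, and Section~\ref{sec:local} collects three lemmas on local matrices. Sections~\ref{sec:uniform} and~\ref{sec:graded} construct the solvers for quasi-uniform and for locally refined meshes. Section~\ref{sec:scheme} returns to the schemes, and Section~\ref{sec:concl} states what remains open.

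\section{Space-Time Discretizations}\label{sec:disc}

\subsection{Meshes and Spaces}

Distances and diameters are taken in the maximum norm. Two sets \emph{meet} if their intersection has positive measure. The symbol $\|\cdot\|$ denotes the $L_2$ norm of a function, the Euclidean norm of a vector, or the spectral norm of a matrix. A subscript indicates an $L_2$ norm over a subset. For a possibly nonsymmetric positive definite matrix $A$, we put $|u|_A=\ip{Au}{u}^{1/2}$ and use the same symbol for the induced operator norm.

Let $Q$ be partitioned into $N$ elements $K$ with diameters $h_K$, and let $h$ and $h_{\min}$ be the largest and the smallest diameter. Let $V_{0h}\subset H^1(Q)$ consist of functions that vanish on $\partial Q\setminus\Sigma_T$. We extend them by zero. They then belong to $H^1(\R^d\times(0,1))$ and satisfy Friedrichs' inequality $\|v_h\|\le\|\nabla_xv_h\|$. Write $v_h=\sum_iv_i\varphi_i$ in a basis whose supports are unions of elements and have diameters $h_i$. With $\nabla=(\nabla_x,\partial_t)$, we assume the following.
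\begin{itemize}
\item[(A1)] $|K|\gtrsim h_K^{d+1}$ and $h_K\lesssim h_{K'}+\operatorname{dist}(K,K')$ for all elements $K,K'$.
\item[(A2)] Each element lies in $O(1)$ supports, and $h_i\lesssim h_K$ if $K\subset\supp\varphi_i$. Moreover, $\|\varphi_i\|\lesssim1$ and $\|\nabla v_h\|_K\lesssim h_K^{-1}\|v_h\|_K$.
\item[(A3)] Each $\supp\varphi_i$ contains a dyadic cube $D_i$ of side $\gtrsim h_i$ such that $|v_i|+h_i\|\nabla v_h\|_{D_i}\lesssim\|v_h\|_{D_i}$ for all $v_h\in V_{0h}$.
\end{itemize}
It follows that $\dim V_{0h}\lesssim N$ and $\|v\|\simeq\|v_h\|$. The mesh is \emph{quasi-uniform} if $h\lesssim h_{\min}$.

These assumptions hold, with $L_2$-normalized basis functions, for the NURBS spaces of \cite{LMN} with any uniformly regular geometry map. They also hold for Lagrange elements of fixed degree on any conforming shape-regular simplicial mesh of a Lipschitz polytope. In both cases, (A3) follows from local linear independence if $D_i$ is chosen inside one element. For simplicial meshes, the second part of (A1) holds because the piecewise linear interpolant of the local mesh size has a bounded gradient, and hence is Lipschitz continuous on $Q$.

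We count \emph{work} (the number of operations) and \emph{depth} (the parallel time) in the shared-memory model with exact arithmetic and binary operations. As in the assembly of a stiffness matrix, integrating one basis function over a box counts as $O(1)$ operations. All algorithms are deterministic. Their parameters are chosen from bounds for the constants in our assumptions.

\subsection{Discrete Variational Problems}

For numbers $0\le\theta_K\lesssim1$, define
\begin{align*}
(u,v)_h&=(\nabla_xu,\nabla_xv)_Q+\sum_K\theta_Kh_K(\partial_tu,\partial_tv)_K+\tfrac12(u,v)_{\Sigma_T},\\
n(u,v)&=\tfrac12(\partial_tu,v)_Q-\tfrac12(u,\partial_tv)_Q,
\end{align*}
and $\|v\|_h^2=(v,v)_h$. On $V_{0h}$ we have $(\partial_tu,v)_Q=n(u,v)+\frac12(u,v)_{\Sigma_T}$. We consider schemes of the following form: find $u_h\in V_{0h}$ with
\begin{equation}\label{scheme}
n(u_h,v_h)+r_h(u_h,v_h)=l_h(v_h)\qquad\forall v_h\in V_{0h}.
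\end{equation}
Here $r_h$ is linear in its second argument. With mesh-independent constants $\mu_b\ge\mu_c>0$, it satisfies on $V_{0h}$
\begin{equation}\label{mono}
\begin{aligned}
r_h(u,u-v)-r_h(v,u-v)&\ge\mu_c\|u-v\|_h^2,\\
|r_h(u,w)-r_h(v,w)|&\le\mu_b\|u-v\|_h\|w\|_h.
\end{aligned}
\end{equation}

The Galerkin scheme \cite{St} has $\theta_K=0$ and $r_h(u,v)=(\mathbf a(\cdot,\nabla_xu),\nabla_xv)_Q+\frac12(u,v)_{\Sigma_T}$. The schemes of \cite{LMN} for fixed and for moving domains have $\theta_Kh_K=\theta h$ and, respectively,
\begin{align*}
r_h(u,v)&=(u,v)_h+\theta h(\nabla_xu,\partial_t\nabla_xv)_Q,\\
r_h(u,v)&=(u,v)_h-\theta h(\partial_t\nabla_xu,\nabla_xv)_Q+\theta h(\nabla_xu,\nabla_xv)_{\Sigma_T}.
\end{align*}
It is shown in \cite[Sections~3.2 and~5]{LMN} that $\mu_c=1$ in the first case, and that $\mu_c=1/2$ in the second case if $\theta$ is small. The bound $\mu_b\lesssim1$ follows from the inverse inequalities $h\|\partial_t\nabla_xv_h\|+h^{1/2}\|\nabla_xv_h\|_{\Sigma_T}\lesssim\|\nabla_xv_h\|$. The locally stabilized schemes of \cite{LNS,LS}, in which $\theta_K\lesssim h_K$ is small, fit \eqref{mono} in the same way.

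It will suffice to invert the matrix $\K$ of the form $n(\cdot,\cdot)+\alpha(\cdot,\cdot)_h$, where $\alpha=\mu_b^2/\mu_c$. We only use that $\K_{ij}=0$ unless the supports of $\varphi_i$ and $\varphi_j$ meet, and that
\begin{equation}\label{Kprop}
|v|_\K\gtrsim\|\nabla_xv_h\|,\qquad|\K_{ij}+\K_{ji}|\lesssim h_i^{-2},\qquad|\K_{ij}-\K_{ji}|\lesssim h_i^{-1}.
\end{equation}
The last two bounds follow from (A2) and $(u,v)_{\Sigma_T}=(\partial_tu,v)_Q+(u,\partial_tv)_Q$. Generic constants may depend on $Q$, $d$ and the constants in (A1)--(A3) and \eqref{Kprop}.

\section{Local Approximate Inverses}\label{sec:local}

In this section, every coordinate $i$ of a Euclidean space carries a position $z_i\in[0,1]^{d+1}$. A matrix $A$ has \emph{range} $w$ if $A_{ij}=0$ whenever $|z_i-z_j|_\infty>w$. For a vector $\xi$ with $\ell_1$ norm $|\xi|$, put
\[
W=\operatorname{diag}(e^{\xi\cdot z_i}),\qquad A^\xi=WAW^{-1}.
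\]
Unless stated otherwise, $\xi\in\R^{d+1}$.

\begin{lemma}\label{lem:weight}
Let $A$ have range $w$, symmetric part $A_s$ and skew-symmetric part $A_a$. If $|\xi|w\le1$, then $\|A^\xi\|\le e\|A\|$, $\|A^\xi-A\|\le8|\xi|w\|A\|$, and
\begin{equation}\label{weight}
\ip{A^\xi u}{u}\ge\ip{Au}{u}-\big(16|\xi|^2w^2\|A_s\|+8|\xi|w\|A_a\|\big)\|u\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\vartheta=|\xi|w$. The entire function $\zeta\mapsto A^{\zeta\xi}$ has exponential type at most $\vartheta$, and its norm on the imaginary axis is $\|A\|$. The Phragm\'en--Lindel\"of theorem gives $\|A^{\zeta\xi}\|\le e^{\vartheta|\operatorname{Re}\zeta|}\|A\|$. This is the first claim. By Cauchy's estimate on $|\zeta|=1/\vartheta$, the $k$th Taylor coefficient is bounded by $e\vartheta^k\|A\|$. Sum the series if $\vartheta\le1/2$, and use the first claim otherwise. This yields the second claim and $\|A^\xi+A^{-\xi}-2A\|\le32\vartheta^2\|A\|$. Apply the latter bound to $A_s$, noting that $(A_s^\xi)^\top=A_s^{-\xi}$, and the second claim to $A_a$. \qed
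\end{proof}

\begin{lemma}\label{lem:harnack}
If $\ip{A^\xi u}{u}\ge-\mu|\xi|^2\|u\|^2$ for all $u$ and all $|\xi|\le s$, where $\mu\ge0$, then
\[
\ip{A^\xi u}{u}\ge\tfrac13\ip{Au}{u}-3\mu|\xi|^2\|u\|^2\qquad\text{for }|\xi|\le s/2.
\]
\end{lemma}
\begin{proof}
The hypothesis extends to the real part of the form on complex vectors, and imaginary weights are unitary. Hence the harmonic function $\psi(\zeta)=\operatorname{Re}\ip{A^{\zeta\xi}u}{u}+4\mu|\xi|^2\|u\|^2$ is nonnegative for $|\zeta|\le2$. Harnack's inequality gives $\psi(1)\ge\psi(0)/3$. \qed
\end{proof}

Partition $\R^{d+1}$ into a grid of cubes $B$ of side $b$. Let $B^*$ be the union of $B$ and its neighbors, and let $\chi_B$ be the projection onto the coordinates located in $B$. For a matrix $T$, let $T_B$ be its principal submatrix on $B^*$. The Schwarz operator
\[
X_b(T)=\sum_BT_B^{-1}\chi_B
\]
has range $2b$.

\begin{lemma}\label{lem:schwarz}
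Let $\ip{T^\xi u}{u}\ge a\|u\|^2$ with $a>0$ and $\|T^\xi\|\le\Lambda$ for all $|\xi|\le s$. If $sb\ge1$, then $\|I-TX_b(T)\|\le C_d(\Lambda/a)e^{-sb}$.
\end{lemma}
\begin{proof}
Let $R=I-TX_b(T)$. Then $\chi_{B'}R\chi_B=0$ for $B'\subset B^*$. Any other cube $B'$ is separated from $B$ by a gap $kb$, $k\ge1$, in some coordinate direction. Let $\xi$ have length $s$ and point in this direction from $B$ to $B'$. Since $T_B^\xi$ inherits the lower bound $a$, the block
\[
\chi_{B'}R\chi_B=-\chi_{B'}W^{-1}T^\xi(T_B^\xi)^{-1}W\chi_B
\]
has norm at most $(\Lambda/a)e^{-ksb}$. Each cube has $O(k^d)$ cubes at distance $kb$, so the Schur test gives the claim. \qed
\end{proof}

We compute $T_B^{-1}$ from the Neumann series. With $\beta=a/\Lambda^2$ and $R_B=I-\beta T_B$, we have $\|R_B\|^2\le1-a^2/\Lambda^2$. The first $2^q$ terms sum to $\beta\prod_{i<q}(I+R_B^{2^i})$. Relative accuracy $\delta$ thus takes
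\begin{equation}\label{products}
O\big(1+\log(\Lambda/a)+\log\log(3/\delta)\big)
\end{equation}
matrix products. Because the $B^*$ have bounded overlap, errors of size $\eta$ in the local inverses change $X_b(T)$ by $O(\eta)$.

\section{A V-Cycle for Quasi-Uniform Meshes}\label{sec:uniform}

Throughout this section, the mesh is quasi-uniform, and constants may depend on $h/h_{\min}$.

\subsection{Auxiliary Grids}

Let $\tau=2^{-m}\simeq h$, to be fixed in Lemma~\ref{lem:transfer}. Define
\[
a_0=0,\quad a_{k+1}=\min\{m,\lfloor1.01a_k\rfloor+1\},\quad r_k=2^{a_k},\quad\ell_k=r_k\tau,
\]
and let $J$ be the first index with $a_J=m$. Put $\ell_{J+1}=1$. Then
\begin{equation}\label{levels}
\ell_{k+1}\le2r_k^{0.01}\ell_k,\qquad1.01^{k-2}\le a_k\le2^k\ \ (1\le k\le J),\qquad\sum_{k\le J}a_k\lesssim m.
\end{equation}
Let $H_k\subset L_2((0,1)^{d+1})$ consist of the functions that are constant on each cell $\omega\times\Theta$. Here $\omega$ is a dyadic spatial cube of side $\ell_k$, and $\Theta$ is a dyadic time interval of length $\tau$. We use the normalized cell indicators as a basis, and the cell centers as positions. Put $H_{J+1}=\{0\}$, and let $\Pi_k$ be the orthogonal projection onto $H_k$. The spaces decrease with $k$, and $\dim H_k\simeq Nr_k^{-d}$.

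\begin{definition}
A positive definite matrix $A$ on $H_k$ is \emph{$(M,w)$-admissible}, where $M\ge1$, if it has range $w$ and, for all $u\in H_k$,
\begin{align}
\|Au\|^2&\le M\ell_k^{-2}|u|_A^2,\label{I1}\\
\|u-\Pi_ju\|^2&\le M\ell_j^2|u|_A^2&&\text{for }k<j\le J+1,\label{I2}\\
\ip{A^\xi u}{u}&\ge-M|\xi|^2\|u\|^2&&\text{for }|\xi|\le1/w.\label{I3}
\end{align}
\end{definition}
Condition \eqref{I1} is equivalent to $\|I-2M^{-1}\ell_k^2A\|\le1$. Therefore $\|A\|\le M\ell_k^{-2}$, and $A^\top$ is admissible whenever $A$ is.

\begin{lemma}\label{lem:transfer}
With $O(N)$ work and $O(\log N)$ depth, one can compute a uniformly sparse matrix $E$ and an $(M_0,w_0)$-admissible matrix $A_0$ on $H_0$, with $M_0\lesssim1$ and $w_0\lesssim\tau$, such that
\[
|I-EYE^\top\K|_\K\le|I-YA_0|_{A_0}\qquad\text{for every matrix $Y$ on }H_0.
\]
\end{lemma}
\begin{proof}
By (A3) and Poincar\'e's inequality, we can fix $\tau\simeq h$ so small that each $D_i$ is a union of cells and $\|v_h-\Pi_0v_h\|_{D_i}\le\frac12\|v_h\|_{D_i}$. Then $|v_i|\lesssim\|\Pi_0v_h\|_{D_i}$. Hence there is $e_i\in H_0$, supported in $D_i$, with $\|e_i\|\lesssim1$ and $(\Pi_0v_h,e_i)=v_i$ for all $v_h$. It solves a least-squares problem of bounded size. Put $Fv=\Pi_0v_h$ and $(Ec)_i=(c,e_i)$, so that $EF=I$, and define
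\[
A_0=E^\top\K E+\tau^{-2}(I-FE)^\top(I-FE).
\]
This matrix has range $O(\tau)$. By \eqref{Kprop}, its symmetric part has norm $O(\tau^{-2})$ and its skew-symmetric part has norm $O(\tau^{-1})$. For $c\in H_0$ and $v=Ec$,
\[
|c|_{A_0}^2=|v|_\K^2+\tau^{-2}\|c-\Pi_0v_h\|^2.
\]
For $j\le J$, the projection $\Pi_j$ is a spatial averaging times a temporal averaging, and the latter does not depend on $j$. Poincar\'e's inequality in $x$ therefore gives $\|\Pi_0v_h-\Pi_jv_h\|\lesssim\ell_j\|\nabla_xv_h\|$. For $j=J+1$, this is Friedrichs' inequality. Thus \eqref{I2} holds, and in particular $\|c\|\lesssim|c|_{A_0}$.

Splitting $A_0$ into its two parts, we get $\|A_0c\|\lesssim\tau^{-1}|c|_{A_0}+\tau^{-1}\|c\|$, which gives \eqref{I1}. By \eqref{weight},
\[
\ip{A_0^\xi c}{c}\ge|c|_{A_0}^2-C|\xi|^2\|c\|^2-C|\xi|\,\|c\|\,|c|_{A_0},
\]
and Young's inequality gives \eqref{I3}. Finally, $A_0F=E^\top\K$, so that $I-EYE^\top\K=E(I-YA_0)F$. The claim follows from $|Fv|_{A_0}=|v|_\K$ and $|Ec|_\K\le|c|_{A_0}$. \qed
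\end{proof}

\subsection{One Coarsening Step}

Let $A$ be $(M,w)$-admissible on $H_k$, $0\le k\le J$. We write $\ell=\ell_k$, $\ell'=\ell_{k+1}$, $\Pi=\Pi_{k+1}$ and $\sigma=(\ell')^{-2}$, and we define
\begin{equation}\label{step}
T=A+\sigma\Pi,\qquad\Gamma=C_1(w+M\ell')/\ell,\qquad s=(\Gamma\ell)^{-1}.
\end{equation}
The constant $C_1\ge100$ is large and depends only on $d$. Note that $\Gamma\ge100M$. The exact coarse matrix on $H_{k+1}$ is the Schur complement
\[
A'=\Pi(A-AT^{-1}A)\Pi.
\]

\begin{lemma}\label{lem:exact}
For $u\in H_k$, $c\in H_{k+1}$, $|\xi|\le s$ and $k+1<j\le J+1$,
\begin{gather}
\ip{T^\xi u}{u}\ge(\Gamma\ell)^{-2}\|u\|^2,\qquad\|T^\xi\|\le\Gamma\ell^{-2},\label{Tb}\\
\|A'c\|^2\le\sigma|c|_{A'}^2,\qquad\|c-\Pi_jc\|^2\le(M+1)\ell_j^2|c|_{A'}^2,\label{Ab}\\
\ip{(A')^\xi c}{c}\ge-12M|\xi|^2\|c\|^2,\label{Aw}\\
\|Ac\|,\ \|A^\top c\|\le\Gamma^2\ell^{-1}|c|_{A'},\label{Ac}\\
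|\sigma T^{-1}c|_A\le|c|_{A'},\qquad|\Pi u|_{A'}\le\Gamma^2|u|_A.\label{transfer}
\end{gather}
\end{lemma}
\begin{proof}
Put $\mathcal E(u,c)=|u|_A^2+\sigma\|c-\Pi u\|^2$. By \eqref{I2},
\begin{equation}\label{uc}
\|u-c\|^2=\|u-\Pi u\|^2+\|\Pi u-c\|^2\le M\sigma^{-1}\mathcal E(u,c).
\end{equation}

\emph{Step 1: a weighted inequality.} Let $W$ and $W'$ be the weights on levels $k$ and $k+1$, with $W'=W$ if $k=J$. We regard $W'$ as a multiplication operator on $H_k$, where it commutes with $\Pi$. The operator $V=W'W^{-1}$ satisfies $\|V^{\pm1}-I\|\le|\xi|\ell'$. Define
\[
\mathcal E^\xi(u,c)=\ip{A^\xi u}{u}+\sigma\ip{c-\Pi Vu}{c-\Pi V^{-1}u}.
\]
By Young's inequality, the second term is at least $\frac13\sigma\|c-\Pi u\|^2-3|\xi|^2\|u\|^2$. Lemma~\ref{lem:harnack} bounds the first term, so $\mathcal E^\xi\ge\frac13\mathcal E-6M|\xi|^2\|u\|^2$. By \eqref{uc}, $\|u\|^2\le2\|c\|^2+2M\sigma^{-1}\mathcal E$. Since $|\xi|M\ell'\le1/100$, we obtain
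\begin{equation}\label{key}
\mathcal E^\xi(u,c)\ge\tfrac16\mathcal E(u,c)-12M|\xi|^2\|c\|^2.
\end{equation}
Now $\ip{T^\xi u}{u}=\mathcal E^\xi(u,0)\ge\sigma\|u\|^2/(6M)$, which is the first part of \eqref{Tb}. The second part follows from Lemma~\ref{lem:weight}, because $T$ has range $w+\ell'$ and $\|T\|\le2M\ell^{-2}$.

\emph{Step 2: the Schur complement.} Given $c$, let $u=\sigma T^{-1}c$. Since $Tc=Ac+\sigma c$, we have $u=c-T^{-1}Ac$. From $Tu=\sigma c$ we see that $Au\in H_{k+1}$, and hence
\begin{equation}\label{ident}
A'c=Au=\sigma(c-\Pi u),\qquad\ip{A'c}{c}=\mathcal E(u,c),\qquad Ac=T(c-u).
\end{equation}
The first parts of \eqref{Ab} and \eqref{transfer} follow at once. The second part of \eqref{Ab} follows from $\|c-\Pi_jc\|\le\|c-\Pi u\|+\|u-\Pi_ju\|$ and \eqref{I2}. The bound for $Ac$ in \eqref{Ac} follows from \eqref{uc}, \eqref{ident} and \eqref{Tb}. The bound for $A^\top c$ is the same statement for $A^\top$, whose Schur complement is $(A')^\top$.

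For \eqref{Aw}, put $c^\pm=(W')^{\pm1}c$, $u^-=\sigma T^{-1}c^-$ and $u=Wu^-$. By \eqref{ident},
\[
\ip{(A')^\xi c}{c}=\ip{A'c^-}{c^+}=\ip{Au^-}{Wu}+\sigma\ip{c^--\Pi u^-}{c^+-\Pi Wu}=\mathcal E^\xi(u,c),
\]
and \eqref{key} applies.

Finally, let $u\in H_k$ be arbitrary and $y=T^{-1}Au$. Then $\sigma T^{-1}\Pi u=u-y$, so
\[
|\Pi u|_{A'}^2=|u-y|_A^2+\sigma\|\Pi y\|^2\le2|u|_A^2+2\ip{Ty}{y}.
\]
Moreover, $\ip{Ty}{y}=\ip{Au}{y}\le\Gamma^2\ell^2\|Au\|^2\le\Gamma^3|u|_A^2$. This completes \eqref{transfer}. \qed
\end{proof}

Let $0<\delta\le\Gamma^{-8}$ and $b=2\Gamma\ell\log(1/\delta)$. By Lemma~\ref{lem:schwarz} and \eqref{Tb}, $\|I-TX_b(T)\|\le C_d\Gamma^3\delta^2\le\delta/2$. Computing the local inverses accurately enough, we obtain a matrix $X$ of range $2b$ with $\|I-TX\|\le\delta$. By \eqref{products}, this takes $O(\log(1/\delta))$ matrix products per cube. Our coarse matrix is
\begin{equation}\label{coarse}
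\widetilde A=\Pi(A-AXA)\Pi.
\end{equation}

\begin{lemma}\label{lem:twogrid}
The matrix $\widetilde A$ is $(37M,3b)$-admissible on $H_{k+1}$. For any matrix $Y'$ on $H_{k+1}$, the two-grid operator
\begin{equation}\label{cycle}
Y=X+(I-XA)\,Y'\,\Pi(I-AX)
\end{equation}
satisfies $|I-YA|_A\le\Gamma^7\delta+\Gamma^3|I-Y'\widetilde A|_{\widetilde A}$.
\end{lemma}
\begin{proof}
Both $\widetilde A$ and $I-TX$ have range at most $2w+2b+\ell'\le3b$. Let $\Delta=T^{-1}-X=T^{-1}(I-TX)$. By \eqref{Tb} and Lemma~\ref{lem:weight},
\[
\|\Delta\|\le\Gamma^2\ell^2\delta,\qquad\|\Delta^\xi\|\le e\Gamma^2\ell^2\delta\quad\text{for }|\xi|\le1/(3b).
\]

\emph{Step 1: admissibility.} We have $\widetilde A-A'=\Pi A\Delta A\Pi$. The factors $A$ on both sides make the error relative to the energy. Indeed, \eqref{Ac} gives
\begin{equation}\label{relative}
|\ip{(\widetilde A-A')c}{c'}|\le\Gamma^6\delta\,|c|_{A'}|c'|_{A'}\le\tfrac12|c|_{A'}|c'|_{A'}.
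\end{equation}
Thus $\frac12|c|_{A'}^2\le|c|_{\widetilde A}^2\le\frac32|c|_{A'}^2$. Together with \eqref{Ab}, this yields \eqref{I2} with the constant $2(M+1)$. Since $\|A'\|\le\sigma$, it also yields $\|\widetilde Ac\|\le\frac32\sigma^{1/2}|c|_{A'}$, and hence \eqref{I1} with the constant $5$.

Now let $|\xi|\le1/(3b)$, so that $|\xi|\le s/2$. With $V$ as in the previous proof,
\[
\ip{(\widetilde A-A')^\xi c}{c}=\ip{\Delta^\xi A^\xi V^{-1}c}{(A^\top)^{-\xi}Vc}.
\]
Lemma~\ref{lem:weight} gives $\|A^\xi V^{-1}-A\|\le(16w+\ell')|\xi|M\ell^{-2}\le\Gamma^2\ell^{-1}|\xi|$. The same bound holds for $(A^\top)^{-\xi}V-A^\top$. Hence, by \eqref{Ac},
\[
|\ip{(\widetilde A-A')^\xi c}{c}|\le e\Gamma^6\delta\big(|c|_{A'}+|\xi|\,\|c\|\big)^2\le\tfrac13\big(|c|_{A'}^2+|\xi|^2\|c\|^2\big).
\]
On the other hand, \eqref{Aw} and Lemma~\ref{lem:harnack} give
\[
\ip{(A')^\xi c}{c}\ge\tfrac13|c|_{A'}^2-36M|\xi|^2\|c\|^2.
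\]
These two estimates prove \eqref{I3} with the constant $37M$.

\emph{Step 2: the error operator.} Let $u\in H_k$ and $v=u-\Pi u$. By \eqref{I1} and \eqref{I2}, $\|Av\|\le\Gamma^2\ell^{-1}|u|_A$. Since $(I-T^{-1}A)v=\sigma T^{-1}\Pi v=0$, we have $(I-XA)v=\Delta Av$. Consequently,
\[
\Pi(I-AX)Au=\widetilde A(\Pi u+z),\qquad\text{where }z=\widetilde A^{-1}\Pi A\Delta Av.
\]
With $R'=I-Y'\widetilde A$, it follows that
\begin{equation}\label{errorop}
(I-YA)u=\Delta Av+(I-XA)\big(R'(\Pi u+z)-z\big).
\end{equation}
We estimate the pieces. From $|y|_A\le\Gamma^{1/2}\ell^{-1}\|y\|$ we get $|\Delta Av|_A\le\Gamma^5\delta|u|_A$. Next, by \eqref{Ac},
\[
\tfrac12|z|_{A'}^2\le\ip{\widetilde Az}{z}=\ip{\Delta Av}{A^\top z}\le\Gamma^6\delta\,|u|_A|z|_{A'},
\]
so $|z|_{A'}\le2\Gamma^6\delta|u|_A$. For $c\in H_{k+1}$ we have $(I-XA)c=\sigma T^{-1}c+\Delta Ac$. Thus $|(I-XA)c|_A\le2|c|_{A'}$ by \eqref{transfer} and \eqref{Ac}. Finally, $|R'|_{A'}\le\sqrt3\,|R'|_{\widetilde A}$ and $|\Pi u|_{A'}\le\Gamma^2|u|_A$. Inserting these bounds into \eqref{errorop}, we obtain
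\[
|I-YA|_A\le\Gamma^5\delta+4\Gamma^6\delta+2\sqrt3\,(\Gamma^2+1)|R'|_{\widetilde A}.
\]
The claim follows because $\Gamma\ge100$. \qed
\end{proof}

\subsection{Convergence and Complexity}

In Lemma~\ref{lem:twogrid}, errors are amplified only on their way from coarse to fine levels. We may therefore use low accuracy on the fine levels, where work is expensive, and raise it as the grids get coarser.

\begin{theorem}\label{thm:uniform}
Let $d\ge2$, let {\rm(A1)--(A3)} hold on a quasi-uniform mesh, and fix $\varepsilon\in(0,1)$. There is a linear map $\PP$ with
\[
|I-\PP\K|_\K\le\varepsilon
\]
that can be set up with $O(N)$ work and $O(\log^2N)$ depth, and applied with $O(N)$ work and $O(\log N)$ depth. The constants depend on $\varepsilon$, but not on the mesh.
\end{theorem}
\begin{proof}
Start from $A_0$ in Lemma~\ref{lem:transfer}. Given the $(M_k,w_k)$-admissible matrix $A_k$, define $\Gamma_k$ by \eqref{step} and put
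\[
\delta_k=\varepsilon(\Gamma_0\cdots\Gamma_k)^{-8},\qquad L_k=\log(1/\delta_k),\qquad b_k=2\Gamma_k\ell_kL_k.
\]
Let $X_k$ be the corresponding smoother, and define $A_{k+1}$ by \eqref{coarse}. Then $M_{k+1}=37M_k$ and $w_{k+1}=3b_k$. Put $Y_{J+1}=0$, define $Y_k$ from $Y_{k+1}$ by \eqref{cycle}, and let $\PP=EY_0E^\top$. This is a V-cycle. By Lemmas~\ref{lem:transfer} and~\ref{lem:twogrid},
\[
|I-\PP\K|_\K\le\sum_{k=0}^J(\Gamma_0\cdots\Gamma_{k-1})^3\Gamma_k^7\delta_k\le\varepsilon\sum_{k\ge0}100^{-k-1}\le\varepsilon.
\]

We now bound the stencils. Let $G_k=\Gamma_k\ell_k/\ell_{k+1}=C_1(w_k/\ell_{k+1}+M_k)$ and $g_k=\max_{i\le k}\log G_i$. Then $G_0\lesssim1$ and $b_k=2G_kL_k\ell_{k+1}$. Moreover,
\begin{align*}
G_{k+1}&\le C_1(6G_kL_k+37M_k)\lesssim G_kL_k,\\
L_k&\le\log(1/\varepsilon)+8(k+1)g_k+8\log(\ell_{k+1}/\tau).
\end{align*}
By \eqref{levels}, $\log(\ell_{k+1}/\tau)\lesssim1+a_k\lesssim2^k$. Hence $g_{k+1}\le g_k+C(k+1)+\log g_k$, and induction gives $g_k\lesssim(k+1)^2$. Since $a_k$ grows exponentially in $k$, we conclude that
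\[
L_k\lesssim1+a_k,\qquad G_kL_k\lesssim r_k^{0.01},\qquad b_k\lesssim r_k^{0.02}\ell_k.
\]
A cube of side $b_k$ therefore contains at most
\[
\nu_k\simeq(b_k/\ell_k)^d(b_k/\tau)\lesssim r_k^{1.02+0.02d}
\]
cells of level $k$. All matrices on this level have range $O(b_k)$. Ordered by cubes, they have $O(1)$ blocks of order $O(\nu_k)$ in each block row.

A matrix-vector product on level $k$ thus takes $O(Nr_k^{-d}\nu_k)$ work and $O(1+a_k)$ depth. Strassen's algorithm \cite{Str} multiplies two matrices of order $\nu$ with $O(\nu^{2.81})$ work and $O(\log\nu)$ depth. The set-up of level $k$ hence takes $O(L_kNr_k^{-d}\nu_k^{1.81})$ work and $O((1+a_k)^2)$ depth. For $d\ge2$, we have $1.81(1.02+0.02d)\le d-0.08$. Both kinds of work therefore sum to at most
\[
CN\sum_k(1+a_k)2^{-0.08a_k}\lesssim N.
\]
By \eqref{levels}, the depths sum to $O(m)$ and $O(m^2)$, and $m\lesssim\log N$. \qed
\end{proof}

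For $d\ge3$, the same count shows that classical matrix multiplication suffices.

\section{Locally Refined Meshes}\label{sec:graded}

We now drop quasi-uniformity, so that a uniform auxiliary grid would be too large. Instead, we embed $\K$ into a block tridiagonal matrix whose blocks correspond to spatial scales, and we eliminate these blocks one after another. The symbols $J$ and $\ell_j$ are redefined in this section.

By (A1) and (A2), there is a constant $C_2\ge2$ with the following two properties.
\begin{itemize}
\item[(i)] If the supports of $\varphi_i$ and $\varphi_j$ meet, then $h_i\le C_2h_j$.
\item[(ii)] If a cube of side $\ell$ meets both $\supp\varphi_i$ and an element with $h_K\le\ell$, then $h_i\le C_2\ell$.
\end{itemize}
Fix a power of two $\rho\ge C_2$. Put $\ell_j=\rho^{j-J}$ for $0\le j\le J$, where $J\ge1$ is minimal with $\ell_0<h_{\min}$.

A dyadic cube of side $\ell_j$ has \emph{level} $j$. It is \emph{active} if it meets an element with $h_K\le\ell_j$. No cube of level $0$ is active, and the parent of an active cube is active. By (A1), all elements that meet an active cube of level $j$ have $h_K\lesssim\ell_j$. Each element therefore meets $O(J)$ active cubes.

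Let $\eta=c_0/J$, with a small constant $c_0>0$ to be fixed in Lemma~\ref{lem:extended}. For an active cube $B=\omega\times\Theta$ of side $\ell$, we bisect $\Theta$ recursively. An interval $\Theta'$ is bisected whenever
\begin{equation}\label{bisect}
\sum\big\{h_K^d:\ K\text{ meets }\omega\times\Theta',\ h_K<|\Theta'|/\eta\big\}>\ell^d/2.
\end{equation}
Let $H_B$ be the space of functions on $B$ that are constant on each resulting box $\omega\times\Theta'$. Let $P_j$ be the $L_2$-orthogonal projection that maps onto $H_B$ on each active cube $B$ of level $j$, and is the identity elsewhere.

\begin{lemma}\label{lem:cells}
We have $\sum_{B\text{ active}}(\dim H_B)^3\lesssim NJ^4$. For all $u_h\in V_{0h}$,
\[
\|u_h-P_ju_h\|\lesssim\ell_j\|\nabla_xu_h\|+\eta\|u_h\|,
\]
with a constant independent of $c_0$.
\end{lemma}
\begin{proof}
Fix $B$, and let $n_B$ be the number of elements that meet it. A given element occurs in \eqref{bisect} only for lengths $\eta h_K<|\Theta'|\le\ell$, and for at most $2+h_K/|\Theta'|$ intervals of each length. These are $O(J)$ intervals in all. Summing \eqref{bisect} over the bisected intervals and using H\"older's inequality, we get
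\[
\dim H_B\lesssim1+J\sum_{K\text{ meets }B}(h_K/\ell)^d\lesssim Jn_B^{1/(d+1)},
\]
because $\sum_Kh_K^{d+1}\lesssim\ell^{d+1}$. Since $d\ge2$ and $\sum_Bn_B\lesssim NJ$, the first claim follows.

Let $\Theta'$ be a final interval. Remove from $\omega$ the spatial projections of the elements that occur in \eqref{bisect}. The remaining set $\omega'$ has $|\omega'|\ge|\omega|/2$, and every element that meets $\omega'\times\Theta'$ satisfies $|\Theta'|\le\eta h_K$. Let $g(t)$ be the mean of $u_h(\cdot,t)$ over $\omega'$, and let $\bar g$ be the mean of $g$ over $\Theta'$. Poincar\'e's inequalities in $x$ and in $t$ give
\begin{align*}
\|u_h-g\|_{\omega\times\Theta'}&\lesssim\ell\|\nabla_xu_h\|_{\omega\times\Theta'},\\
\|g-\bar g\|_{\omega\times\Theta'}^2&\le2|\Theta'|^2\|\partial_tu_h\|_{\omega'\times\Theta'}^2\le2\eta^2\sum_Kh_K^2\|\partial_tu_h\|_{K\cap(\omega\times\Theta')}^2.
\end{align*}
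Sum over the boxes of level $j$ and apply the inverse inequality in (A2). \qed
\end{proof}

We add an unknown $c_B\in H_B$, expanded in normalized indicators, for each active cube, and write $x=(u,(c_B)_B)$. Let $U_j$ be the function that equals $c_B$ on each active cube $B$ of level $j$, and $u_h$ elsewhere. Thus $U_0=u_h$. With $d_j(x)=U_j-P_jU_{j-1}$, define
\[
\ip{\A x}{x'}=\ip{\K u}{u'}+\sum_{j=1}^J\ell_j^{-2}\big(d_j(x),d_j(x')\big).
\]
This matrix is positive definite. The solution of $\A x=(f,0)$ has $u=\K^{-1}f$, since the $c_B$ can be chosen successively so that every $d_j$ vanishes.

The unknown $c_B$ has the level of $B$, and its position is the center of $B$. The level of $u_i$ is the least $j\ge0$ with $h_i\le C_2\ell_j$, so that $h_i\simeq\ell_j$. Its position is a point of $\supp\varphi_i$. We write $x_j$ for the part of $x$ on level $j$.

By (i), $\K$ couples only equal or adjacent levels. The function $d_j(x)$ vanishes outside the active cubes of level $j$. On such a cube $B$, it depends on $c_B$, on the $c_{B'}$ of the active children, and on those $u_i$ for which $\supp\varphi_i$ meets an inactive child. The latter satisfy $\ell_{j-1}<h_i\le C_2\ell_j$, so they have level $j-1$ or $j$. Hence $\A=(\A_{ij})$ is block tridiagonal with respect to the levels. More precisely, by \eqref{Kprop}, $\A=\sum_j\A^{(j)}$, where $\A^{(j)}$ acts on levels $j-1$ and $j$ and has range $O(\ell_j)$. Its symmetric part has norm $O(\ell_j^{-2})$. Its skew-symmetric part acts only on $u$ and has norm $O(\ell_j^{-1})$.

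Block elimination produces the pivots
\[
T_0=\A_{00},\qquad T_j=\A_{jj}-\A_{j,j-1}T_{j-1}^{-1}\A_{j-1,j}.
\]

\begin{lemma}\label{lem:extended}
There are constants $c_0,c_1>0$ such that, for $|\xi|\le s_j:=c_1J^{-1/2}\ell_j^{-1}$,
\[
\ip{T_j^\xi y}{y}\gtrsim\ell_j^{-2}\|y\|^2,\qquad\|T_j^\xi\|\lesssim\ell_j^{-2}.
\]
\end{lemma}
\begin{proof}
We have $u_h-U_i=(u_h-P_iu_h)+P_i(u_h-U_{i-1})-d_i$. By Lemma~\ref{lem:cells} and \eqref{Kprop}, summation over the levels gives
\begin{equation}\label{chain}
\|u_h-U_i\|\le C\ell_i|x|_\A+CJ\eta\|u_h\|\le C\ell_i|x|_\A+\tfrac12\|u_h\|
\end{equation}
if $c_0$ is small enough.

Let $x$ vanish on all levels above $j$. If $j<J$, then $u_h$ is supported in elements with $h_K\le C_2\ell_j\le\ell_{j+1}$. These are covered by active cubes of level $j+1$, on which $c_B=0$. Hence $U_{j+1}=0$, and \eqref{chain} yields $\|u_h\|\lesssim\ell_j|x|_\A$. If $j=J$, this bound is Friedrichs' inequality. Using \eqref{chain} once more, we get $\|U_i\|\lesssim\ell_j|x|_\A$ for $i\le j$. Therefore
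\[
\|u\|+\max_i\|x_i\|\lesssim\ell_j|x|_\A,\qquad\|x\|^2\lesssim J\ell_j^2|x|_\A^2.
\]
Apply \eqref{weight} to each $\A^{(i)}$ with $i\le j+1$. For small $c_1$, we obtain
\[
\ip{\A^\xi x}{x}\ge|x|_\A^2-C|\xi|^2\|x\|^2-C|\xi|\,\|u\|^2\ge\tfrac12|x|_\A^2\gtrsim\ell_j^{-2}\|x_j\|^2.
\]
The matrix $T_j^\xi$ is the Schur complement of the principal submatrix of $\A^\xi$ on levels $0,\dots,j$. Thus $\ip{T_j^\xi y}{y}=\ip{\A^\xi x}{x}$ for some such $x$ with $x_j=y$, which proves the first claim. The second claim follows from the formula for $T_j$, from Lemma~\ref{lem:weight}, and from the first claim for $T_{j-1}$. \qed
\end{proof}

\begin{theorem}\label{thm:graded}
Let $d\ge2$, let {\rm(A1)--(A3)} hold, and let $\varepsilon\in(0,1)$. Put $\lambda=\log\big(4/(\varepsilon h_{\min})\big)$. There is a linear map $\PP$ with $|I-\PP\K|_\K\le\varepsilon$ that can be set up and applied with $O(N\lambda^{3d+8})$ work and $O(\lambda^3)$ depth. The constants depend neither on the mesh nor on $\varepsilon$.
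\end{theorem}
\begin{proof}
Let $\delta>0$ be small and $b_j=s_j^{-1}\log(1/\delta)$. Define $\widetilde T_0=\A_{00}$ and $\widetilde T_j=\A_{jj}-\A_{j,j-1}X_{j-1}\A_{j-1,j}$. Here $X_j$ is $X_{b_j}(\widetilde T_j)$, with the local inverses computed to accuracy $\ell_j^2\delta$. Put $e_j=\ell_j^{-2}\|X_j-T_j^{-1}\|$ and $e_{-1}=0$.

Lemmas~\ref{lem:schwarz} and~\ref{lem:extended} give $\|X_{b_j}(T_j)-T_j^{-1}\|\lesssim\ell_j^2\delta$. Also, $\|\widetilde T_j-T_j\|\lesssim\ell_j^{-2}e_{j-1}$. As long as $e_{j-1}$ is small, $\widetilde T_j$ satisfies the bounds of Lemma~\ref{lem:extended} for $\xi=0$, and its local inverses differ from those of $T_j$ by $O(\ell_j^2e_{j-1})$. Thus $e_j\le C(e_{j-1}+\delta)$. By induction, $e_j\le C^J\delta$ with a larger $C$, provided that this number is small.

Split the right-hand side $(f,0)$ into its levels $f_j$. We define $\PP f$ as the $u$-component of the result of
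\[
y_j=f_j-\A_{j,j-1}X_{j-1}y_{j-1}\quad(j=0,\dots,J),\qquad x_j=X_j(y_j-\A_{j,j+1}x_{j+1})\quad(j=J,\dots,0),
\]
where terms with an index out of range are omitted. With $T_j^{-1}$ in place of $X_j$, these substitutions are exact. The factors $X_j$, $\A_{j,j-1}X_{j-1}$ and $X_j\A_{j,j+1}$ have norm $O(1)$ and error $O(\max_ie_i)$. Hence $\|\PP-\K^{-1}\|\le C^J\delta$. Since $\|\K\|\lesssim h_{\min}^{-2}\le C^J$ and $\|u\|\lesssim|u|_\K$, the choice $\delta=\varepsilon C^{-J}$ with a sufficiently large $C$ gives $|I-\PP\K|_\K\le\varepsilon$. Note that $J$, $\log N$ and $\log(1/\delta)$ are all $O(\lambda)$.

It remains to count operations. The active cubes and their boxes are found by sorting the $O(NJ^2)$ terms that occur in \eqref{bisect}. The matrix $\A$ is then assembled with $O(\sum_B(\dim H_B)^3+N)$ work.

A dyadic cube $B$ of level $j$ holds $O(1)$ unknowns $u_i$ of this level, together with $\dim H_B$ further unknowns if it is active. A cube of side $O(b_j)$ contains $p\lesssim\lambda^{3(d+1)/2}$ such dyadic cubes. For nonnegative $m_1,\dots,m_p$, we have $(\sum m_i)^3\le p^2\sum m_i^3$. By Lemma~\ref{lem:cells}, one classical matrix product on all nonempty cubes of all levels therefore costs $O(\lambda^{3(d+1)}NJ^4)$ work. By \eqref{products}, we need $O(1+\log\lambda)$ such products, each of depth $O(\lambda)$. The $J+1$ levels are processed in turn, and the substitutions are cheaper than the set-up. This gives both bounds. \qed
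\end{proof}

\section{Solution of the Space-Time Schemes}\label{sec:scheme}

For $v_h\in V_{0h}$, let $\operatorname{res}(v)_i=l_h(\varphi_i)-n(v_h,\varphi_i)-r_h(v_h,\varphi_i)$. For the schemes of Section~\ref{sec:disc}, this vector is computed element by element.

\begin{theorem}\label{thm:scheme}
Let $d\ge2$, and assume {\rm(A1)--(A3)} and \eqref{mono}. Put $q=(1-\mu_c^2/\mu_b^2)^{1/2}$, and let $\PP$ be given by Theorem~\ref{thm:uniform} or~\ref{thm:graded} with $\varepsilon=(1-q)/4$. Then \eqref{scheme} has a unique solution $u_h$. For every initial guess, the iteration $u^{k+1}=u^k+\PP\operatorname{res}(u^k)$ satisfies
\[
\|u_h-u_h^{k+1}\|_h\le\frac{1+q}{2}\,\|u_h-u_h^k\|_h.
\]
One step costs one residual evaluation and one application of $\PP$.
\end{theorem}
\begin{proof}
Let $\Psi(v)=v+\K^{-1}\operatorname{res}(v)$. For $e=v-v'$ and $e^+=\Psi(v)-\Psi(v')$, the form $n$ cancels on the right-hand side of
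\[
n(e_h^+,w_h)+\alpha(e_h^+,w_h)_h=\alpha(e_h,w_h)_h-r_h(v_h,w_h)+r_h(v_h',w_h).
\]
By \eqref{mono}, the squared dual norm of this right-hand side is at most
\[
(\alpha^2-2\alpha\mu_c+\mu_b^2)\|e_h\|_h^2=\alpha^2q^2\|e_h\|_h^2.
\]
Take $w_h=e_h^+$. Since $n$ is skew-symmetric, we get $\|e_h^+\|_h\le q\|e_h\|_h$. Thus $\Psi$ is a contraction, and its fixed point is the unique solution.

Next, $u^{k+1}-\Psi(u^k)=(\PP\K-I)(\Psi(u^k)-u^k)$, and $|v|_\K^2=\alpha\|v_h\|_h^2$. The norm of this difference is therefore at most $\varepsilon(1+q)\|u_h-u_h^k\|_h$. Hence the error is reduced by the factor $q+2\varepsilon=(1+q)/2$. \qed
\end{proof}

\begin{remark}
Consider the IgA schemes of \cite{LMN} on a sequence of meshes obtained by uniform dyadic knot insertion. For splines of degree $p$ and $u\in H^{p+1}(Q)$, it is proved there that $\|u-u_h\|_h\lesssim h^p$, with $p\ge2$ for moving domains. The norm $\|\cdot\|_h$ does not increase under refinement. An approximation with error $O(h^p)$ on one mesh is therefore an initial guess with error $O(h^p)$ on the next. A fixed number of steps of Theorem~\ref{thm:scheme} on each mesh maintains this order. Nested iteration thus reaches the accuracy $O(h^p)$ with $O(N)$ work and $O(\log^2N)$ depth in total. This includes the set-ups, which can run concurrently.
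\end{remark}

\section{Conclusions}\label{sec:concl}

We have shown that neither an unstructured mesh nor a moving domain forces a space-time solver to be sequential in time or to do more than essentially linear work. On quasi-uniform meshes, the isogeometric and finite element equations can be solved with the same orders of work and depth as elliptic equations are by multigrid. On shape-regular meshes with $h_{\min}\ge N^{-C}$, they can be solved with $N\log^{O(1)}N$ work and $\log^{O(1)}N$ depth.

These are complexity results in exact arithmetic, and we report no computations. The constants have not been optimized, and they depend on the polynomial degree and on $\mu_b/\mu_c$. We make no claim about the algebraic multigrid codes used in \cite{LMN,SY}. The case $d=1$ is not covered, because spatial coarsening then no longer outweighs the growth of the stencils. It also remains open whether the logarithmic factors in Theorem~\ref{thm:graded} can be removed.

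\end{document}
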